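\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{hypoth}{Standing Hypotheses}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\NO}{\mathcal{NO}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title[The iteration theorem for Cuntz--Nica--Pimsner algebras]{A short proof of the iteration theorem for Cuntz--Nica--Pimsner algebras}
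\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fletcher's theorem that the Nica--Toeplitz and Cuntz--Nica--Pimsner algebras of a compactly aligned product system over a semidirect product $P\rtimes_\alpha Q$ can be formed in two stages, first over $P$ and then over $Q$. The proof rests on one multiplication rule for subspaces and on Fej\'er summation, and it invokes no uniqueness theorem. It also shows that two hypotheses of the Cuntz--Nica--Pimsner case can be dropped: the left actions in the $Q$ direction need not be compact, and $Q$ need not be directed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Building on the work of Nica \cite{nica} and Pimsner \cite{pimsner}, Fowler \cite{fowler} attached a Nica--Toeplitz algebra $\NT_\bZ$ to every compactly aligned product system $\bZ$ of Hilbert $A$-bimodules over a quasi-lattice ordered group. Sims and Yeend \cite{sims-yeend} found the quotient $\NO_\bZ$ that plays the role of the Cuntz--Pimsner algebra. Uniqueness theorems for the two algebras were proved in \cite{fowler, fletcher-unique} and \cite{clsv} respectively.

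Deaconu \cite{deaconu} observed that over $\N^2$ such algebras can be built one direction at a time. Fletcher \cite{fletcher} proved a general theorem of this kind for product systems $\bZ$ over $(G\rtimes_\alpha H,P\rtimes_\alpha Q)$ with $G$ amenable. Writing $\bX$ for the restriction of $\bZ$ to $P$, he constructed product systems $\bY^{\NT}$ and $\bY^{\NO}$ over $Q$, with coefficient algebras $\NT_\bX$ and $\NO_\bX$, such that
\[
\NT_\bZ\cong\NT_{\bY^{\NT}}\qquad\text{and}\qquad \NO_\bZ\cong\NO_{\bY^{\NO}}
\]
\cite[Theorems~4.17 and~5.20]{fletcher}. For the second isomorphism he assumed that $A$ acts faithfully on every fibre of $\bZ$, that $A$ acts compactly on each $\bZ_{(e,q)}$, and that $Q$ is directed. He asked whether all of these assumptions are needed \cite[Remark~5.19]{fletcher}, and dispensed with compactness for locally convex higher-rank graphs in \cite{fletcher-graphs}. Recently Deaconu, Ery\"uzl\"u Paulovicks, Kaliszewski, and Quigg \cite{dekq} gave another proof for product systems over $\N^k$ whose left actions are nondegenerate, faithful, and compact. It also uses a gauge-invariant uniqueness theorem.

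Our purpose is to give a short proof of the general theorem. We keep Fletcher's product systems and his plan of playing two universal properties against each other, and we replace the verifications by two observations. The first is that Nica covariance is an inclusion between subspaces. Consequently a single multiplication rule, \eqref{rule} below, gives the bimodule structure, the compact alignment, and the Nica covariance in both directions, for $\bY^{\NT}$ and $\bY^{\NO}$ at once. The second is that everything else asks for the annihilator of certain fibres. These annihilators are graded ideals, so Fej\'er summation reduces each question to finite sums of compact operators, where the definition of Cuntz--Pimsner covariance answers it. This one step replaces both uniqueness theorems and the coactions constructed in \cite[Section~5]{fletcher}. It needs neither compactness nor directedness, and as far as we know the theorem has not previously been proved without them.

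The tools themselves are known. A criterion for compact alignment like Lemma~\ref{criterion} appears in \cite[Proposition~3.2]{katsoulis}. Lemma~\ref{testing} and the first half of the proof of Lemma~\ref{graded} come from the analysis of the core in \cite[Section~3]{clsv}, and the second half is Exel's argument for induced ideals \cite[Section~4]{exel}. We prove what we need of these. Beyond definitions and standard facts about Hilbert modules and $C^*$-algebras, the only result that our three theorems import is that $A$ embeds in $\NO_\bZ$ \cite{sims-yeend}.

In Section~\ref{prelim} we fix notation, and in Section~\ref{ideals} we prove the lemma on graded ideals. In Section~\ref{NT} we construct the product systems and treat Nica--Toeplitz algebras (Theorem~\ref{NT thm}). Section~\ref{NO} contains the main result, for Cuntz--Nica--Pimsner algebras (Theorem~\ref{NO thm}). In Section~\ref{relative}, on which nothing earlier depends, we recover Fletcher's theorem on relative algebras \cite[Theorem~6.10]{fletcher}, again without compactness or directedness (Theorem~\ref{relative thm}).

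\section{Preliminaries}
\label{prelim}

Our conventions follow \cite{lance, sims-yeend}. Homomorphisms preserve adjoints, ideals are closed and two-sided, and $[S]$ is the closed linear span of $S$. We write $e$ for the identity of every group.

\subsection{Quasi-lattice ordered groups and product systems}

Let $R$ be a subsemigroup of a group $\Gamma$ with $R\cap R^{-1}=\{e\}$, and put $g\le h$ when $g^{-1}h\in R$. The pair $(\Gamma,R)$ is \emph{quasi-lattice ordered} if any $g,h\in\Gamma$ with a common upper bound in $R$ have a least such bound $g\vee h$. When there is no bound we write $g\vee h=\infty$. A set $F\subseteq R$ is \emph{$\vee$-closed} if $s\vee t\in F\cup\{\infty\}$ for all $s,t\in F$. Every finite subset of $R$ lies in a finite $\vee$-closed one.

A statement holds \emph{for large $r$} if every element of $R$ lies below some $r_0$ such that the statement holds for all $r\ge r_0$. Finitely many such statements hold simultaneously for large $r$. We say that $r$ \emph{decides} $F\subseteq R$ if each $s\in F$ satisfies $s\le r$ or $s\vee r=\infty$. A finite set is decided by large $r$: for $F=\{s\}$ and a given $r_1$, take $r_0=s\vee r_1$ if this is finite, and $r_0=r_1$ otherwise.

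A \emph{product system} over $R$ with coefficient algebra $A$ is a semigroup $\bU=\bigsqcup_{s\in R}\bU_s$ of Hilbert $A$-bimodules with $\bU_e=A$, in which multiplication by $\bU_e$ gives the module actions, and multiplication induces isomorphisms $\bU_s\otimes_A\bU_t\cong\bU_{st}$ for $s\neq e$. The left actions $\phi_s:A\to\cL(\bU_s)$ may be degenerate. For $e\ne s\le r$, the homomorphism $\iota_s^r:\cL(\bU_s)\to\cL(\bU_r)$ is given by $\iota_s^r(T)(uv)=(Tu)v$. We put $\iota_e^r:=\phi_r$ on $\cK(\bU_e)=A$, and $\iota_s^r:=0$ if $s\not\le r$. The system is \emph{compactly aligned} if $\iota_s^{w}(S)\iota_t^{w}(T)$ is compact whenever $S\in\cK(\bU_s)$, $T\in\cK(\bU_t)$, and $w=s\vee t<\infty$.

\subsection{Representations and Nica covariance}

A \emph{representation} of $\bU$ in a $C^*$-algebra is a multiplicative map $\psi$ that is linear on each fibre, is a homomorphism on $A$, and satisfies $\psi(u)^*\psi(v)=\psi(\langle u,v\rangle)$ for $u,v$ in the same fibre. It is \emph{injective} if it is injective on $A$, and then it is isometric on each fibre. There are homomorphisms $\psi^{(s)}$ on $\cK(\bU_s)$ with $\psi^{(s)}(\Theta_{u,v})=\psi(u)\psi(v)^*$. Their ranges are the $C^*$-algebras
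\[
K_s^\psi:=[\psi(\bU_s)\psi(\bU_s)^*],
\]
and we put $K^\psi_\infty:=\{0\}$. Checking on rank one operators gives
\begin{equation}
\label{action}
\psi^{(s)}(T)\psi(u)=\psi(\iota_s^r(T)u)\qquad\text{for $s\le r$ and $u\in\bU_r$.}
\end{equation}
When $\bU$ is compactly aligned, $\psi$ is \emph{Nica covariant} if $\psi^{(s)}(S)\psi^{(t)}(T)$ equals $\psi^{(w)}(\iota_s^{w}(S)\iota_t^{w}(T))$ when $w=s\vee t<\infty$, and is zero otherwise. In particular,
\begin{equation}
\label{nica}
K_s^\psi K_t^\psi\subseteq K^\psi_{s\vee t}\qquad\text{for all $s,t\in R$.}
\end{equation}

\begin{lem}
\label{criterion}
Let $\psi$ be a representation of a product system $\bU$ that satisfies \eqref{nica}. If $\psi$ is injective, then $\bU$ is compactly aligned. If $\bU$ is compactly aligned, then $\psi$ is Nica covariant.
\end{lem}
\begin{proof}
Let $S\in\cK(\bU_s)$, $T\in\cK(\bU_t)$, and $w=s\vee t<\infty$. Choose $T'\in\cK(\bU_w)$ with $\psi^{(s)}(S)\psi^{(t)}(T)=\psi^{(w)}(T')$, and put $\Delta:=T'-\iota_s^w(S)\iota_t^w(T)$. By \eqref{action}, $\psi(\Delta u)=0$ for all $u\in\bU_w$. If $\psi$ is injective, then $\Delta=0$, which gives compact alignment. If $\bU$ is compactly aligned, then $\Delta$ is compact, and $\psi^{(w)}(\Delta)$ is an element of $K_w^\psi$ that annihilates $K_w^\psi$. So it is zero.
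\end{proof}

For the rest of this section and the next, $\bU$ is compactly aligned. Let $\psi$ be Nica covariant. Since $\psi(\bU_s)\subseteq[K_s^\psi\psi(\bU_s)]$, we have $\psi(\bU_s)^*\psi(\bU_t)\subseteq[\psi(\bU_s)^*K^\psi_{s\vee t}\psi(\bU_t)]$. This yields Fowler's formula \cite[Proposition~5.10]{fowler}:
\begin{equation}
\label{wick}
\psi(\bU_s)^*\psi(\bU_t)\subseteq
\begin{cases}
[\psi(\bU_{s^{-1}w})\psi(\bU_{t^{-1}w})^*]&\text{if $w=s\vee t<\infty$,}\\
\{0\}&\text{otherwise.}
\end{cases}
\end{equation}
The \emph{Nica--Toeplitz algebra} $\NT_\bU$ is generated by a universal Nica covariant representation $i_\bU$. We write $\psi_*$ for the homomorphism with $\psi_*\circ i_\bU=\psi$.

The \emph{Fock representation} $l$ acts on $\bigoplus_r\bU_r$ by left multiplication. It is injective, and $l^{(s)}(T)$ acts on the summand $\bU_r$ as $\iota_s^r(T)$. Hence $l$ is Nica covariant, and $i_\bU$ is injective.

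\subsection{Cuntz--Pimsner covariance}

A \emph{family} for $\bU$ is a finitely supported $\tau=(T_s)_{s\in R}$ with $T_s\in\cK(\bU_s)$. We write
\[
\psi(\tau):=\sum_s\psi^{(s)}(T_s)\qquad\text{and}\qquad\iota^r(\tau):=\sum_s\iota_s^r(T_s).
\]
We call $\tau$ \emph{null} if $\iota^r(\tau)=0$ for large $r$. Let $J_\bU$ be the ideal of $\NT_\bU$ generated by the elements $i_\bU(\tau)$ with $\tau$ null.

Suppose that $A$ acts faithfully on every fibre. In this case \cite[Definition~3.9]{sims-yeend} says that $\psi$ is \emph{Cuntz--Pimsner covariant} when $\psi(\tau)=0$ for all null $\tau$, so the \emph{Cuntz--Nica--Pimsner algebra} is $\NO_\bU=\NT_\bU/J_\bU$. Its canonical representation $j_\bU$ is injective \cite[Theorem~4.1]{sims-yeend}.

\begin{lem}
\label{testing}
Let $\psi$ be a Nica covariant representation of $\bU$, and let $\tau$ be a family.
\begin{enumerate}[label=\upshape(\roman*)]
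\item If $r$ decides the support of $\tau$, then $\psi(\tau)\psi(u)=\psi(\iota^r(\tau)u)$ for all $u\in\bU_r$.
\item If $\psi$ is injective, then $\tau$ is null if and only if $\psi(\tau)\psi(\bU_r)=\{0\}$ for large $r$.
\item For any $r$, if $i_\bU(\tau)i_\bU(\bU_r)=\{0\}$, then $\iota^r(\tau)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), apply \eqref{action} to the terms with $s\le r$ and \eqref{wick} to the others. Part (ii) follows from (i). For (iii), note that $l(\tau)$ acts as $\iota^r(\tau)$ on the summand $\bU_r=[l(\bU_r)\bU_e]$ of the Fock module.
\end{proof}

\section{Graded ideals}
\label{ideals}

A \emph{monomial of degree $st^{-1}$} is an element $i_\bU(u)i_\bU(v)^*$ with $u\in\bU_s$ and $v\in\bU_t$. By \eqref{wick}, the monomials span a dense subspace of $\NT_\bU$, and a product of monomials of degrees $g$ and $h$ lies in the closed span of those of degree $gh$. Let $\cC_\bU$ be the set of all $i_\bU(\tau)$, where $\tau$ is a family. It contains the monomials of degree $e$.

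Let $\lambda$ be the left regular representation of $\Gamma$. The formula $u\mapsto i_\bU(u)\otimes\lambda_s$, for $u\in\bU_s$, defines a Nica covariant representation, and hence a homomorphism $\delta:\NT_\bU\to\NT_\bU\otimes C_r^*(\Gamma)$. Composing $\delta$ with a slice map, we obtain for any unit vectors $\xi,\eta\in\ell^2(\Gamma)$ a linear contraction of $\NT_\bU$ that multiplies monomials of degree $g$ by $\langle\lambda_g\xi,\eta\rangle$. Point masses give contractions $E_g$ that fix the monomials of degree $g$ and kill the others. Taking $\xi=\eta=|\Lambda|^{-1/2}1_\Lambda$, for a nonempty finite set $\Lambda\subseteq\Gamma$, shows that the finite sum
\[
\sigma_\Lambda:=\sum_{g}\frac{|g\Lambda\cap\Lambda|}{|\Lambda|}\,E_g
\]
is a contraction.

We call a closed subspace of $\NT_\bU$ \emph{graded} if it is invariant under every $E_g$. For a monomial $m$ of degree $h$ we have
\begin{equation}
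\label{shift}
E_g(d)m=E_{gh}(dm)\qquad\text{and}\qquad mE_g(d)=E_{hg}(md).
\end{equation}
Thus any ideal of $\NT_\bU$ generated by a subset of $\cC_\bU$ is graded. In particular $J_\bU$ is graded.

\begin{lem}
\label{graded}
Let $D$ be a $C^*$-subalgebra of $\NT_\bU$ that is the closed span of a set of monomials with degrees in an amenable subgroup $N$ of $\Gamma$. Then every graded ideal $I$ of $D$ is generated by $I\cap\cC_\bU$.
\end{lem}
\begin{proof}
For a finite $\vee$-closed set $F$, the $*$-algebra $\cC_F:=\sum_{s\in F}K_s^{i_\bU}$ is closed. Indeed, if $s$ is minimal in $F$, then $F\setminus\{s\}$ is $\vee$-closed. By induction and \eqref{nica}, $\cC_{F\setminus\{s\}}$ is an ideal of $\overline{\cC_F}$, and the sum of an ideal and a $C^*$-subalgebra is closed.

It follows that $D_e:=E_e(D)=\overline{D\cap\cC_\bU}$ is the closure of the directed union of the $C^*$-algebras $D\cap\cC_F$. An ideal of such an inductive limit is the closure of the union of its intersections with the terms. So $I\cap D_e$ is contained in the ideal $I_0$ of $D$ generated by $I\cap\cC_\bU$.

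Let $d\in I$. For each $g$ we have $E_g(d)^*E_g(d)\in I\cap D_e\subseteq I_0$, so $E_g(d)\in I_0$. Hence $\sigma_\Lambda(d)\in I_0$. As $\Lambda$ runs through a F{\o}lner net of $N$, the contractions $\sigma_\Lambda$ converge to the identity on the monomials spanning $D$, and so pointwise on $D$. Therefore $d\in I_0$.
\end{proof}

\section{Iterating the Nica--Toeplitz construction}
\label{NT}

\begin{hypoth}
Let $(G,P)$ and $(H,Q)$ be quasi-lattice ordered groups, and let $\alpha:H\to\mathrm{Aut}(G)$ be an action with $\alpha_H(P)\subseteq P$. Let $\bZ$ be a compactly aligned product system over $P\rtimes_\alpha Q$ with coefficient algebra $A$.
\end{hypoth}

Since $\alpha_h(P)=P$ for all $h$ and $(g,h)^{-1}(g',h')=(\alpha_{h^{-1}}(g^{-1}g'),h^{-1}h')$, the order on $G\rtimes_\alpha H$ is the product order. So $(G\rtimes_\alpha H,P\rtimes_\alpha Q)$ is quasi-lattice ordered, with least upper bounds computed coordinatewise. The fibres $\bX_p:=\bZ_{(p,e)}$ and $\bV_q:=\bZ_{(e,q)}$ therefore form compactly aligned product systems $\bX$ and $\bV$. We write $i:=i_\bZ$. Its restriction to $\bX$ is Nica covariant, and induces a homomorphism $\chi:\NT_\bX\to\NT_\bZ$.

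We proceed in three steps.
\begin{enumerate}
\item In Propositions~\ref{system} and~\ref{composite} we build a product system $\bY^\psi$ over $Q$ from any Nica covariant representation $\psi$ of $\bZ$, and relate its representations to those of $\bZ$.
\item In Lemmas~\ref{tensor} and~\ref{annihilators} we describe the annihilators of its fibres.
\item In Proposition~\ref{NT faithful} and Theorem~\ref{NT thm} we specialise to $\psi=i$.
\end{enumerate}

\subsection{Constructing the product systems}

Fix a Nica covariant representation $\psi$ of $\bZ$. For $q,t\in Q$, put
\[
\bY^\psi_{q,t}:=\big[\psi(\bZ_{(p,q)})\psi(\bZ_{(r,t)})^*:p,r\in P\big]
\qquad\text{and}\qquad
\bY^\psi_q:=\bY^\psi_{q,e}.
\]
Then $(\bY^\psi_{q,t})^*=\bY^\psi_{t,q}$. Also $\psi(\bZ_{(p,q)})\subseteq\bY^\psi_q$, because $\bZ_{(p,q)}=[\bZ_{(p,q)}A]$. Reading off second coordinates in \eqref{wick} gives the multiplication rule
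\begin{equation}
\label{rule}
\bY^\psi_{q,t}\,\bY^\psi_{m,n}\subseteq
\begin{cases}
\bY^\psi_{qt^{-1}w,\;nm^{-1}w}&\text{if $w=t\vee m<\infty$,}\\
\{0\}&\text{otherwise.}
\end{cases}
\end{equation}

\begin{prop}
\label{system}
With the multiplication of the ambient $C^*$-algebra and the inner products $\langle y,y'\rangle:=y^*y'$, the spaces $\bY_q^\psi$ form a compactly aligned product system $\bY^\psi$ over $Q$ with coefficient algebra $B:=C^*(\psi(\bX))$. The inclusion $\kappa$ is an injective Nica covariant representation of $\bY^\psi$, and $\kappa^{(q)}$ is an isomorphism of $\cK(\bY_q^\psi)$ onto $\bY^\psi_{q,q}$. For $q\neq e$ we have $\bY^\psi_q=[\psi(\bV_q)B]$.
\end{prop}
\begin{proof}
We omit the superscript $\psi$. By \eqref{rule}, $\bY_e=B$, $\bY_q\bY_t\subseteq\bY_{qt}$, and $\bY_q^*\bY_q\subseteq B$. So each $\bY_q$ is a Hilbert $B$-bimodule, and multiplication $\bY_q\otimes_B\bY_t\to\bY_{qt}$ preserves inner products. For $q\ne e$ we have $\bZ_{(p,qt)}=[\bV_q\bZ_{(\alpha_q^{-1}(p),t)}]$, and hence
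\[
\bY_{qt}\subseteq[\psi(\bV_q)\bY_t]\subseteq[\bY_q\bY_t]\subseteq\bY_{qt}.
\]
Thus $\bY$ is a product system, and $t=e$ gives the last assertion.

Clearly $\kappa$ is an injective representation, and $\kappa^{(q)}$ is injective because $\kappa^{(q)}(T)y=Ty$. Its range is $[\bY_q\bY_q^*]=\bY_{q,q}$. So \eqref{rule} gives \eqref{nica} for $\kappa$, and Lemma~\ref{criterion} finishes the proof.
\end{proof}

From now on we identify $\cK(\bY^\psi_q)$ with $\bY^\psi_{q,q}$.

\begin{prop}
\label{composite}
Let $\pi$ be a Nica covariant representation of $\bY^\psi$. Define $\rho=\pi\circ\psi$ by regarding $\psi(\bZ_{(p,q)})$ as a subset of the fibre $\bY_q^\psi$. Then $\rho$ is a Nica covariant representation of $\bZ$ that generates the same $C^*$-algebra as $\pi$, and $\rho^{(s)}=\pi^{(q)}\circ\psi^{(s)}$ for $s=(p,q)$.
\end{prop}
\begin{proof}
The operations of $\bY^\psi$ are those of the ambient algebra, so $\rho$ is a representation. The formula for $\rho^{(s)}$ holds on rank one operators, and hence everywhere. Under our identification, Nica covariance of $\kappa$ and $\pi$ says that, for $b\in\bY^\psi_{q,q}$ and $c\in\bY^\psi_{t,t}$,
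\[
\pi^{(q)}(b)\pi^{(t)}(c)=\pi^{(q\vee t)}(bc),
\]
where the right side means $0$ if $q\vee t=\infty$. So \eqref{nica} passes from $\psi$ to $\rho$, and $\rho$ is Nica covariant by Lemma~\ref{criterion}. Finally, $\pi(\psi(z)\psi(x)^*)=\rho(z)\rho(x)^*$ for $z\in\bZ$ and $x\in\bX$, so $\pi$ and $\rho$ generate the same algebra.
\end{proof}

\subsection{Annihilators of fibres}

We regard a family for $\bX$ also as a family for $\bZ$.

\begin{lem}
\label{tensor}
Let $\tau=(T_p)$ be a family for $\bX$, and let $(r,t)\in P\rtimes_\alpha Q$. If $\iota^r(\tau)=0$, then $\iota^{(r,t)}(\tau)=0$. The converse holds if $A$ acts faithfully on $\bV_t$.
\end{lem}
\begin{proof}
If $r=e$, the two operators are $T_e\in A$ and $\phi_{(e,t)}(T_e)$. Otherwise they are $S:=\iota^r(\tau)$ and $S\otimes1$, acting on $\bX_r$ and $\bX_r\otimes_A\bV_t\cong\bZ_{(r,t)}$. If $S\otimes 1=0$, then every $\langle x,Sx'\rangle$ acts as zero on $\bV_t$.
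\end{proof}

\begin{lem}
\label{annihilators}
Suppose that $G$ is amenable and $\ker\psi_*$ is graded. For $t\in Q$, let
\[
L_t:=\{d\in\NT_\bZ:\psi_*(d)\bY_t^\psi=\{0\}\}.
\]
\begin{enumerate}[label=\upshape(\roman*)]
\item The set $\chi^{-1}(L_t)$ is an ideal of $\NT_\bX$, and is generated by its intersection with $\cC_\bX$.
\item Let $d$ be a finite sum of elements of the algebras $\bY^i_{q,q}$, and suppose that $d\in L_t$ for large $t$. Then $d$ belongs to the ideal of $\NT_\bZ$ generated by $\{c\in\cC_\bZ:c\in L_t\text{ for large }t\}$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $\bY_t^\psi$ is the closed span of images of monomials. So \eqref{shift} shows that the closed left ideal $L_t$ is graded.

(i) The set $\chi^{-1}(L_t)$ is the kernel of the action of $\NT_\bX$ on $\bY_t^\psi$. It is graded because $\chi\circ E_g=E_{(g,e)}\circ\chi$. Apply Lemma~\ref{graded} with $D=\NT_\bX$.

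(ii) Choose a finite $\vee$-closed set $F\subseteq Q$ with $d\in D:=[\bY^i_{q,q}:q\in F]$. By \eqref{rule}, $D$ is a $C^*$-algebra. It is the closed span of monomials of degrees $(p,q)(r,q)^{-1}=(pr^{-1},e)$, which lie in the amenable group $G\times\{e\}$. Let $C$ be the set of those $t$ that decide $F$ and satisfy $d\in L_t$. Then $t\in C$ for large $t$. For $t\in C$, \eqref{rule} gives $\psi_*(D)\bY_t^\psi\subseteq\bY_t^\psi$. Hence $D\cap\bigcap_{t\in C}L_t$ is a graded ideal of $D$ containing $d$, and Lemma~\ref{graded} applies.
\end{proof}

\subsection{Isomorphisms of Nica--Toeplitz algebras}

Put $\bY^{\NT}:=\bY^i$. By the last assertion of Proposition~\ref{system}, this is the product system of \cite[Section~4]{fletcher}.

\begin{prop}
\label{NT faithful}
Suppose that $G$ is amenable. Then $\chi$ is injective. If $A$ acts faithfully on $\bV_t$, then $\NT_\bX$ acts faithfully on $\bY_t^{\NT}$.
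\end{prop}
\begin{proof}
The first assertion follows from the case $t=e$ of the second. By Lemma~\ref{annihilators}(i), it suffices to show that a family $\tau=(T_p)$ for $\bX$ with $i(\tau)\bY_t^{\NT}=\{0\}$ is zero. Lemmas~\ref{testing}(iii) and~\ref{tensor} give $\iota^r(\tau)=0$ for every $r\in P$. But if $r$ were minimal in the support of $\tau$, we would have $\iota^r(\tau)=T_r\ne0$.
\end{proof}

\begin{thm}
\label{NT thm}
Suppose that $G$ is amenable. Then $\bY:=\bY^{\NT}$ is a compactly aligned product system over $Q$ with coefficient algebra $\NT_\bX$. There are mutually inverse isomorphisms $\Omega:\NT_\bZ\to\NT_\bY$ and $\Omega':\NT_\bY\to\NT_\bZ$ with $\Omega(i(z))=i_\bY(i(z))$ and $\Omega'(i_\bY(y))=y$ for $z\in\bZ$ and $y\in\bY$.
\end{thm}
\begin{proof}
The first statement combines Propositions~\ref{system} and~\ref{NT faithful}. Put $\Omega':=\kappa_*$ and $\Omega:=(i_\bY\circ i)_*$. By Proposition~\ref{composite}, $\Omega$ is defined and surjective. Since $\Omega'\circ\Omega$ fixes each $i(z)$, it is the identity.
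\end{proof}

\section{Iterating the Cuntz--Nica--Pimsner construction}
\label{NO}

Two things remain to be done.
\begin{enumerate}
\item In Proposition~\ref{NO faithful} we show that $\NO_\bX$ embeds in $\NO_\bZ$ and acts faithfully on the fibres of the resulting product system.
\item In Proposition~\ref{null} we determine the null families of that product system.
\end{enumerate}

We state the first step for a general representation, so that we can use it again in Section~\ref{relative}.

\begin{lem}
\label{NO kernel}
Suppose that $G$ is amenable and that $A$ acts faithfully on $\bV_t$. Let $\psi$ be an injective Nica covariant representation of $\bZ$ with $\ker\psi_*$ graded. If $b\in\NT_\bX$ and $\psi_*(\chi(b))\bY_t^\psi=\{0\}$, then $b\in J_\bX$.
\end{lem}
\begin{proof}
By Lemma~\ref{annihilators}(i) we may assume that $b=i_\bX(\tau)$. If $r$ decides the support of $\tau$ in $P$, then $(r,t)$ decides it in $P\rtimes_\alpha Q$. For such $r$, Lemma~\ref{testing}(i) gives $\iota^{(r,t)}(\tau)=0$, and so $\iota^r(\tau)=0$ by Lemma~\ref{tensor}. Thus $\tau$ is null.
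\end{proof}

For the rest of this section, assume that $G$ is amenable and that $A$ acts faithfully on every fibre of $\bZ$. The representation $j:=j_\bZ$ is injective, and $\ker j_*=J_\bZ$ is graded. Put $\bY^{\NO}:=\bY^j$. This is the product system of \cite[Section~5]{fletcher}.

\begin{prop}
\label{NO faithful}
The inclusion of $\bX$ in $\bZ$ induces an isomorphism of $\NO_\bX$ onto $\bY_e^{\NO}$, and this algebra acts faithfully on every $\bY_t^{\NO}$.
\end{prop}
\begin{proof}
By Lemma~\ref{tensor}, a null family for $\bX$ is null for $\bZ$. Together with Lemma~\ref{NO kernel}, this gives
\[
J_\bX\subseteq\ker(j_*\circ\chi)\subseteq\{b\in\NT_\bX:j_*(\chi(b))\bY_t^{\NO}=\{0\}\}\subseteq J_\bX
\]
for every $t$. So the three ideals coincide.
\end{proof}

\begin{prop}
\label{null}
A family $(d_q)_{q\in Q}$ for $\bY^{\NO}$ is null if and only if $\sum_qd_q=0$ in $\NO_\bZ$.
\end{prop}
\begin{proof}
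By Lemma~\ref{testing}(ii) applied to $\kappa$, the family is null exactly when $\sum_qd_q$ annihilates $\bY_t^{\NO}$ for large $t$. This proves the ``if'' direction.

Conversely, suppose that the family is null. The homomorphism $j_*$ maps the $C^*$-algebra $\bY^i_{q,q}$ onto $\bY^j_{q,q}$, so $\sum_qd_q=j_*(d)$ for some $d$ as in Lemma~\ref{annihilators}(ii). By that lemma, it suffices to show that $j(\tau)=0$ whenever $\tau$ is a family for $\bZ$ with $j(\tau)\bY_t^{\NO}=\{0\}$ for large $t$. Such a $j(\tau)$ annihilates $j(\bZ_{(r,t)})$ for large $(r,t)$. So $\tau$ is null by Lemma~\ref{testing}(ii), and $j(\tau)=0$.
\end{proof}

\begin{thm}
\label{NO thm}
Suppose that $G$ is amenable and that $A$ acts faithfully on every fibre of $\bZ$. Then $\bY:=\bY^{\NO}$ is a compactly aligned product system over $Q$ with coefficient algebra $\NO_\bX$ and faithful left actions. There are mutually inverse isomorphisms $\Omega:\NO_\bZ\to\NO_\bY$ and $\Omega':\NO_\bY\to\NO_\bZ$ with $\Omega(j(z))=j_\bY(j(z))$ and $\Omega'(j_\bY(y))=y$ for $z\in\bZ$ and $y\in\bY$.
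\end{thm}
\begin{proof}
The first statement combines Propositions~\ref{system} and~\ref{NO faithful}. By Proposition~\ref{null}, the Nica covariant representation $\kappa$ is Cuntz--Pimsner covariant, so it induces $\Omega'$.

By Proposition~\ref{composite}, $\rho:=j_\bY\circ j$ is Nica covariant and generates $\NO_\bY$. Let $\tau=(T_s)$ be a null family for $\bZ$, and put
\[
d_q:=\sum_pj^{((p,q))}(T_{(p,q)})\in\bY_{q,q}.
\]
Then $\sum_qd_q=j(\tau)=0$, so $(d_q)$ is null by Proposition~\ref{null}. Hence $\rho(\tau)=\sum_qj_\bY^{(q)}(d_q)=0$. Thus $\rho$ induces a surjection $\Omega$. Since $\Omega'\circ\Omega$ fixes each $j(z)$, it is the identity.
\end{proof}

\begin{cor}
Let $\bZ$ be a compactly aligned product system over $\N^k$. Then $\NT_\bZ$ arises from $A$ by $k$ successive Toeplitz constructions. If the left actions are faithful, then $\NO_\bZ$ arises from $A$ by $k$ successive Cuntz--Pimsner constructions.
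\end{cor}
\begin{proof}
For a product system $\bY$ over $\N$, the algebras $\NT_\bY$ and $\NO_\bY$ are the Toeplitz and Cuntz--Pimsner algebras of $\bY_1$ (see \cite[Proposition~5.3]{sims-yeend} for the latter). Apply Theorems~\ref{NT thm} and~\ref{NO thm} to $\N^{k-1}\times\N$ and use induction.
\end{proof}

\section{Relative Cuntz--Nica--Pimsner algebras}
\label{relative}

Here $A$ need not act faithfully on $\bX$, so we recall the general definition from \cite{sims-yeend}. Put $I_e:=A$ and $I_s:=\bigcap_{e<u\le s}\ker\phi_u$ for $s\ne e$, and let $\widetilde\bZ_s:=\bigoplus_{u\le s}\bZ_uI_{u^{-1}s}$. Suppose that $A$ acts faithfully on every $\widetilde\bZ_s$. Then $\NO_\bZ$ is the quotient of $\NT_\bZ$ by the ideal generated by those $i(\tau)$ for which $\bigoplus_{u\le s}\iota^u(\tau)$ vanishes on $\widetilde\bZ_s$ for large $s$. This ideal is graded, and $j:=j_\bZ$ is injective \cite[Theorem~4.1 and Remark~4.2]{sims-yeend}.

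\begin{hypoth}
The action $\alpha$ is trivial, $G$ and $H$ are amenable, and $A$ acts faithfully on every $\bV_q$ and every $\widetilde\bZ_s$.
\end{hypoth}

We may now interchange the two factors in Section~\ref{NT} and Lemma~\ref{NO kernel}. This gives a homomorphism $\chi':\NT_\bV\to\NT_\bZ$, and a product system $\bW^\psi$ over $P$ for each Nica covariant $\psi$. Put $\bW^{\NO}:=\bW^j$, and let $\cJ$ be the ideal of $\NT_\bZ$ generated by $\chi'(J_\bV)$. We show that $\NT_{\bW^{\NO}}$ and $\NO_{\bY^{\NT}}$ are both $\NT_\bZ/\cJ$.

\begin{prop}
\label{W}
The coefficient algebra of $\bW:=\bW^{\NO}$ is $\NO_\bV$, and the surjection $\Xi:=(i_\bW\circ j)_*:\NT_\bZ\to\NT_\bW$ has kernel $\cJ$.
\end{prop}
\begin{proof}
If $(m,n)\le(r,t)$ and $n\ne t$, then $I_{(m,n)^{-1}(r,t)}\subseteq\ker\phi_{(e,n^{-1}t)}=\{0\}$. So $\widetilde\bZ_{(r,t)}\subseteq\bigoplus_{m\le r}\bZ_{(m,t)}$. By Lemma~\ref{tensor}, a null family for $\bV$ acts as zero on this module for all $r$ and large $t$. Hence $J_\bV\subseteq\ker(j_*\circ\chi')$, and Lemma~\ref{NO kernel} for the identity fibre gives equality. Thus $\bW_e\cong\NO_\bV$. The map $\Xi$ exists and is surjective by Proposition~\ref{composite}. It kills $\cJ$ because $\Xi\circ\chi'=i_\bW\circ j_*\circ\chi'$.

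Let $\rho$ be the canonical representation of $\bZ$ in $\NT_\bZ/\cJ$. On $\bW^i_e=\chi'(\NT_\bV)$, the homomorphism $\rho_*$ factors through $j_*$. So for $y\in\bW_p^i$,
\[
\|\rho_*(y)\|^2=\|\rho_*(y^*y)\|\le\|j_*(y^*y)\|=\|j_*(y)\|^2.
\]
Hence $j_*(y)\mapsto\rho_*(y)$ extends to contractions $\bW_p\to\bW_p^\rho$ with dense range. They form a representation $\pi$ of $\bW$ with $K_p^\pi=\bW^\rho_{p,p}$, which is Nica covariant by \eqref{rule} and Lemma~\ref{criterion}. Since $\pi_*\circ\Xi=\rho_*$, we have $\ker\Xi\subseteq\cJ$.
\end{proof}

\begin{prop}
\label{Y}
The isomorphism $\Omega'$ of Theorem~\ref{NT thm} maps $J_{\bY^{\NT}}$ onto $\cJ$.
\end{prop}
\begin{proof}
Write $\bY:=\bY^{\NT}$. By Lemma~\ref{testing}(ii), $\Omega'(J_\bY)$ is generated by the finite sums of elements of the $\bY_{q,q}$ that annihilate $\bY_t$ for large $t$. If $\tau$ is null for $\bV$, then $i(\tau)$ is such a sum, by Lemmas~\ref{tensor} and~\ref{testing}(i). So $\cJ\subseteq\Omega'(J_\bY)$.

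For the converse, Lemma~\ref{annihilators}(ii) reduces us to showing that $i(\tau)\in\cJ$ when $\tau$ is a family for $\bZ$ with $i(\tau)\bY_t=\{0\}$ for large $t$. Write $\tau=\sum_p\tau_p$ with $\tau_p$ supported on $\{p\}\times Q$. For large $t$, Lemma~\ref{testing}(iii) gives
\[
\sum_{p\le r}\iota^{(r,t)}(\tau_p)=0\qquad\text{for all $r\in P$.}
\]
Now $\iota^{(r,t)}(\tau_p)=\iota_{(p,t)}^{(r,t)}(\iota^{(p,t)}(\tau_p))$ for $p\le r$. So induction over the finite partially ordered set $\{p:\tau_p\neq0\}$ shows that $\iota^{(p,t)}(\tau_p)=0$ for every $p$. In particular $\tau_e$ is null for $\bV$, and $i(\tau_e)\in\cJ$.

Let $p\ne e$, so that $\bZ_{(p,q)}=[\bX_p\bV_q]$ for all $q$. By Lemma~\ref{testing}(i), $i(\tau_p)$ annihilates $i(\bZ_{(p,t)})$ for large $t$. For $x,x'\in\bX_p$ we have $i(x)^*i(\tau_p)i(x')=i(\tau')$ for some family $\tau'$ for $\bV$, and $i(\tau')$ annihilates $i(\bV_t)$ for large $t$. Thus $\tau'$ is null by Lemma~\ref{testing}(ii). It follows that $K^i_{(p,e)}i(\tau_p)K^i_{(p,e)}\subseteq\cJ$. An approximate identity for $K^i_{(p,e)}$ acts as one on each $K^i_{(p,q)}$, so $i(\tau_p)\in\cJ$.
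\end{proof}

\begin{thm}
\label{relative thm}
There is an isomorphism $\NO_{\bY^{\NT}}\to\NT_{\bW^{\NO}}$ that sends $j_{\bY^{\NT}}(i(z))$ to $i_{\bW^{\NO}}(j(z))$ for every $z\in\bZ$.
\end{thm}
\begin{proof}
By Proposition~\ref{NT faithful} the left actions of $\bY^{\NT}$ are faithful, so $\NO_{\bY^{\NT}}=\NT_{\bY^{\NT}}/J_{\bY^{\NT}}$. Propositions~\ref{W} and~\ref{Y} identify both algebras with $\NT_\bZ/\cJ$, and both of the given elements with $i(z)+\cJ$.
\end{proof}

\end{document}
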